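\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\RR}{\mathbb R}\newcommand{\ZZ}{\mathbb Z}\newcommand{\HH}{\mathbb H}
\newcommand{\bd}{\partial X}\newcommand{\bdd}{\partial^2X}
\newcommand{\rad}{L_\Gamma^{\rm rad}}
\newcommand{\sh}{\mathcal O}\newcommand{\DD}{\mathcal D}
\newcommand{\Rec}{\mathcal R}\newcommand{\bs}{\mathcal B}
\newcommand{\cur}{\overline\mu}
\newcommand{\Is}{\operatorname{Is}}

\title{Ergodic geometry for non-positively curved manifolds of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37D40, 37A40, 20F67, 22E40}
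\keywords{Hopf-Tsuji-Sullivan dichotomy, conformal densities, Hadamard spaces}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a discrete group of isometries of a Hadamard manifold or, more
generally, of a proper CAT$(0)$ space. We prove a Hopf-Tsuji-Sullivan dichotomy
for irreducible conformal densities of $\Gamma$, with no assumption on the rank
of the space or of the elements of $\Gamma$. For manifolds we describe the
ergodic components of the geodesic flow in the conservative case. Examples show
that irreducibility cannot be dropped and that the Poincar\'e series has to be
modified. As an application we remove the balancedness hypothesis from the
higher rank dichotomy of Burger, Landesberg, Lee and Oh.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{The problem, earlier work and results}

Let $X$ be a Hadamard manifold with base point $o$, let $\Gamma\subset\Is(X)$ be
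discrete, and put $M=X/\Gamma$ and $|\gamma|=d(o,\gamma o)$. A
$\delta$-dimensional $\Gamma$-invariant conformal density $\mu$ on $\bd$ induces
an invariant measure $\cur$ on the set $\bdd$ of end point pairs of geodesics. By
Knieper's construction \cite{Kn} it also induces a measure $m_\Gamma$ on $SM$
which is invariant under the geodesic flow.

In negative curvature, the Hopf-Tsuji-Sullivan dichotomy (see \cite{Su,Ro})
says that the flow is conservative and ergodic if the Poincar\'e series
$\sum_\gamma e^{-\delta|\gamma|}$ diverges, and dissipative otherwise. Link and
Picaud \cite{LP} proved this for non-elementary groups with a \emph{strong rank
one} element, that is, one with an axis that carries no perpendicular parallel
Jacobi field. Link \cite{Li} passed to proper CAT$(0)$ spaces and to \emph{rank
one} elements, whose axes bound no flat half plane. Coulon \cite{Co} obtained a
dichotomy for all groups with a contracting element; see also Yang \cite{Ya}.

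For Zariski dense groups acting on symmetric spaces of higher rank, Burger,
Landesberg, Lee and Oh \cite{BLLO} proved a dichotomy for directional flows (see
also \cite{KOW}). They deduce conservativity from the divergence of a series
only under an additional hypothesis on the measure, called balancedness. Kim and
Zimmer have an abstract version of this implication for systems in which the
shadow lemma holds on the whole group \cite[Theorem 2.3]{KZ}.

These results rest on a rank one or contracting element, on algebraic structure,
or on a global shadow lemma. We show that non-positive curvature alone
suffices, once the statement is adjusted in the following two ways.

First, we call $\mu$ \emph{irreducible} if $\cur(A\times B)>0$ for all
$\Gamma$-invariant Borel sets $A,B\subset\bd$ of positive measure. This holds if
$\Gamma$ acts ergodically on $(\bd,\mu)$ and $m_\Gamma\ne0$, or if almost every
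pair of boundary points is joined by a geodesic. It also holds for every density
on the limit set of a non-elementary group with a rank one element.

Second, we sum only over those elements for which Sullivan's shadow lemma is
true. Let $\sh_r(\gamma)\subset\bd$ be the shadow of the $r$-ball around
$\gamma o$ seen from $o$ (see Section~\ref{prelim}), and set
\[
 \Gamma_r=\{\gamma\in\Gamma:\mu(\gamma^{-1}\sh_r(\gamma))\ge 1/r\},\qquad
 P_r(\mu)=\sum_{\gamma\in\Gamma_r}e^{-\delta|\gamma|}.
\]
In rank one, $P_r(\mu)$ is the full Poincar\'e series for large $r$. For Zariski
dense groups in higher rank it plays the role of the directional series of
\cite{BLLO}.

The geodesics with given end points $z\in\bdd$ fill a convex set $C_z\times\RR$.
We call $C_z$ the \emph{cross section}. The radial limit set is denoted by
$\rad$.

\begin{main}
Let $X$ be any Hadamard manifold, $\Gamma\subset\Is(X)$ any discrete group and
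$\mu$ an irreducible conformal density of total mass one at $o$. Then exactly
one of the following holds.
\begin{enumerate}
\item $P_r(\mu)<\infty$ for all $r$, $\mu(\rad)=0$, and the geodesic flow is
completely dissipative with respect to $m_\Gamma$.
\item $P_r(\mu)=\infty$ for some $r$, $\mu(\rad)=1$, the geodesic flow is
completely conservative with respect to $m_\Gamma$, and $\Gamma$ acts
ergodically on $(\bdd,\cur)$.
\end{enumerate}
In the second case almost all cross sections are isometric to one convex set
$C$, and the ergodic components of the flow are parametrized by the orbits of a
closed subgroup $H\subset\Is(C)$. The flow is ergodic if and only if $H$ is
transitive on $C$.
\end{main}

The dichotomy itself is proved for all proper CAT$(0)$ spaces and for a wider
class of measures (Theorem~\ref{HTS}). For an arbitrary, possibly reducible,
density, the conservative part of $\bdd$ is a countable union of ergodic pieces
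(Theorem~\ref{countable}).

The Main Theorem contains that of \cite{LP}. It also decides ergodicity when
$\Gamma$ has only a rank one element in the weak sense
(Corollary~\ref{rankone}). In higher rank our argument shows that all the
conditions in \cite[Theorem 1.4]{BLLO} are equivalent, without balancedness
(Corollary~\ref{higher}).

One would like the statement of \cite{LP} to hold unchanged in every rank. It
does not, even for densities of critical dimension on the limit set. Without
irreducibility the flow can have both a conservative and a dissipative part
(Example~\ref{mixed}). With irreducibility, the full Poincar\'e series can
diverge while the flow is dissipative (Example~\ref{series}).

Nor can dissipativity of the action on $\bdd$ be added to the first case. Link
and Picaud proved it for convergent rank one surfaces and left higher dimensions
open \cite[\S8]{LP}. Proposition~\ref{graph} gives a counterexample in dimension
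three. We do not know whether both parts of the flow can occur for a density
obtained from Patterson's construction.

\subsection{Outline of the proof and comments}

The only geometric input is the convexity of the distance function. There are
four steps.
\begin{enumerate}
\item[\bf 1)] Divergence of $P_r(\mu)$ implies $\mu(\rad)>0$
(Proposition~\ref{div}). The second moment method of \cite{Ro,LP,BLLO} has to
compare shadows of different radii. We use instead an inequality in which the
radius of the counted shadows stays fixed. The idea of gaining a factor $1/2$
from one generation of shadows to the next goes back to work on Kleinian groups,
in particular to Tukia \cite{Tu}.
\item[\bf 2)] A density lemma holds without any lower bound for the measure of
shadows (Lemma~\ref{density}). Its proof is the covering argument familiar from
\cite{Su,Ro,LP}.
\item[\bf 3)] Together with a Halmos type recurrence lemma, it shows that
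invariant sets of recurrent geodesics depend on one end point only
(Proposition~\ref{product}). Neither openness of $\bdd$ nor convergence of
asymptotic rays is needed. Lebesgue differentiation was used for double
ergodicity of hyperbolic groups by Bader and Furman \cite{BF}.
\item[\bf 4)] Recurrence identifies the cross sections of asymptotic geodesics
(Lemma~\ref{holonomy}). This extends arguments of Knieper
\cite[Proposition 4.1]{Kn} and Ricks \cite{Ri}. The group $H$ is an analogue of
Brin's transitivity group for frame flows \cite{Br}.
\end{enumerate}

Sections~\ref{prelim} and~\ref{geom} contain notation and geometric estimates.
Steps 1 and 2 are carried out in Section~\ref{radial}, step 3 in
Section~\ref{space} and step 4 in Section~\ref{components}.
Section~\ref{appl} treats rank one groups and Zariski dense groups, and
Section~\ref{examples} contains the examples.

\section{Preliminaries and notation}\label{prelim}

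Up to the end of Section~\ref{space}, $X$ is a proper CAT$(0)$ space and
$\Gamma\subset\Is(X)$ is discrete, so that $N(T)=\#\{\gamma:|\gamma|<T\}$ is
finite for all $T$. Radii $r,s,R$ are positive integers. We write
$\sigma_{x,\xi}$ for the unit speed ray from $x$ to $\xi\in\bd$, and
$\xi_t=\sigma_{o,\xi}(t)$. Convexity of the distance function \cite{Ba} has two
consequences.
\begin{itemize}
\item[(C1)] $d(\xi_t,\eta_t)\le (t/t')\,d(\xi_{t'},\eta_{t'})$ for $0<t\le t'$.
\item[(C2)] If $\sigma,\sigma'$ are rays or lines with
$\sigma(+\infty)=\sigma'(+\infty)$, then $d(\sigma(t),\sigma'(t))$ is
non-increasing in $t$.
\end{itemize}
Our shadows are the open sets
\[ \sh_r(\gamma)=\{\xi\in\bd: d(\xi_{|\gamma|},\gamma o)<r\}. \]
They are comparable to the usual ones, since by the triangle inequality
\begin{equation}\label{usual}
 d(\xi_t,\gamma o)<r\ \text{ for some }t\ge0
 \quad\Longrightarrow\quad \xi\in\sh_{2r}(\gamma).
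\end{equation}
Put
\[ U_r(T)=\bigcup_{|\gamma|\ge T}\sh_r(\gamma),\qquad
 L(r)=\bigcap_{T>0}U_r(T),\qquad \rad=\bigcup_rL(r). \]
The set $\rad$ is $\Gamma$-invariant.

Let $\DD_r\subset\bdd$ be the compact set of pairs joined by a line which meets
the closed $r$-ball around $o$. Then $\bdd=\bigcup_r\DD_r$. We set
\[ V_r(\xi)=\{\eta:(\xi,\eta)\in\DD_r\},\qquad V(\xi)=\bigcup_rV_r(\xi). \]

The Busemann function is
$\bs_\xi(x,y)=\lim_{t\to\infty} (d(x,\xi_t)-d(y,\xi_t))$. A \emph{conformal
density} of dimension $\delta\ge0$ is a family $(\mu_x)_{x\in X}$ of finite
measures on $\bd$ with $\gamma_*\mu_x=\mu_{\gamma x}$ and
$d\mu_x/d\mu_o(\xi)=e^{\delta\bs_\xi(o,x)}$. We normalize $\mu=\mu_o$ to be a
probability measure. It need not be supported on the limit set $L_\Gamma$. Most
of our arguments use only the following property.

\begin{definition}
A $\Gamma$-quasi-invariant Borel probability measure $\mu$ on $\bd$ has
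\emph{bounded distortion} if there are numbers $\lambda(\gamma)>0$ and $c_r\ge1$
such that
\begin{equation}\label{BD}
 c_r^{-1}\lambda(\gamma)\,\mu(\gamma^{-1}E)\le\mu(E)\le
 c_r\lambda(\gamma)\,\mu(\gamma^{-1}E)
\end{equation}
for all $r$, all $\gamma$ and all Borel sets $E\subset\sh_r(\gamma)$. With
$\Gamma_r$ as in the introduction, we call $\mu$ \emph{divergent} if
$P_r(\mu)=\sum_{\gamma\in\Gamma_r}\lambda(\gamma)$ is infinite for some $r$, and
\emph{convergent} otherwise.
\end{definition}

On $\sh_r(\gamma)$ the function $\bs_\xi(o,\gamma o)$ differs from $|\gamma|$ by
less than $r$. So a conformal density satisfies \eqref{BD} with
$\lambda(\gamma)=e^{-\delta|\gamma|}$ and $c_r=e^{\delta r}$.

In general the sets $\Gamma_r$ increase with $r$ and contain the identity, and
\begin{equation}\label{shadow}
 (rc_r)^{-1}\lambda(\gamma)\le\mu(\sh_r(\gamma))\le c_r\lambda(\gamma)
 \qquad(\gamma\in\Gamma_r).
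\end{equation}
Conversely, any subset of $\Gamma$ on which
$\mu(\sh_r(\gamma))/\lambda(\gamma)$ is bounded away from zero lies in some
$\Gamma_R$.

\begin{definition}
Let $\mu^-,\mu^+$ have bounded distortion. A \emph{current} for this pair is a
$\Gamma$-invariant Borel measure $\cur$ on $\bdd$ which is finite on each
$\DD_r$ and equivalent to the restriction of $\mu^-\otimes\mu^+$. We extend it
by zero to $\bd\times\bd$. It is \emph{irreducible} if $\cur(A\times B)>0$ for
all invariant Borel sets $A,B$ with $\mu^-(A)>0$ and $\mu^+(B)>0$.
\end{definition}

For a conformal density we take $\mu^\pm=\mu$ and
$d\cur=e^{2\delta\,Gr_o(\xi,\eta)}d\mu(\xi)\,d\mu(\eta)$. Here
$2Gr_o(\xi,\eta)=\bs_\xi(o,x)+\bs_\eta(o,x)$ for any $x$ on a line from $\xi$ to
$\eta$, so that $0\le Gr_o\le r$ on $\DD_r$.

Let $\mathcal G$ be the space of parametrized lines, $(g^t)$ the geodesic flow
and $\Pi:\mathcal G\to\bdd$, $v\mapsto(v^-,v^+)$, the end point map. A Radon
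measure $m$ on $\mathcal G$ \emph{lies over} $\cur$ if it is invariant under
$\Gamma$ and $(g^t)$, and if $m(\Pi^{-1}E)=0$ exactly when $\cur(E)=0$. It
induces a measure $m_\Gamma$ on $\mathcal G/\Gamma$.

If $X$ is a manifold, then $\mathcal G=SX$. Knieper's measure is obtained by
integrating the volume measures of the convex sets
$\Pi^{-1}(z)\cong C_z\times\RR$ against $\cur$. It lies over $\cur$.

\section{Geometric estimates for shadows}\label{geom}

\begin{lemma}\label{nest}
If $|\gamma|\le|\varphi|$ and $\sh_r(\gamma)\cap\sh_r(\varphi)\ne\emptyset$, then
\[ \sh_r(\varphi)\subset\sh_{3r}(\gamma)\cap\gamma\,\sh_{8r}(\gamma^{-1}\varphi).\]
\end{lemma}
\begin{proof}
Let $\zeta$ lie in both shadows and let $\xi\in\sh_r(\varphi)$. Then
$d(\xi_{|\varphi|},\zeta_{|\varphi|})<2r$, so (C1) gives
$d(\xi_{|\gamma|},\gamma o)<3r$. By (C2) the point
$\sigma_{\gamma o,\xi}(|\varphi|-|\gamma|)$ is at distance $<3r$ from
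$\xi_{|\varphi|}$, hence at distance $<4r$ from $\varphi o$. Now apply
$\gamma^{-1}$ and \eqref{usual}.
\end{proof}

\begin{lemma}\label{vitali}
Let $S\subset\Gamma$ consist of elements with non-empty $r$-shadows. There is a
subset $S'\subset S$ with pairwise disjoint $r$-shadows such that each
$\varphi\in S$ admits $\gamma\in S'$ with $|\gamma|\le|\varphi|$ and
$\sh_r(\gamma)\cap\sh_r(\varphi)\neq\emptyset$.
\end{lemma}
\begin{proof}
List $S$ in order of non-decreasing $|\gamma|$. Keep an element if its shadow
misses the shadows of all elements kept before it.
\end{proof}

\begin{lemma}\label{pair}
Let $(\xi,\eta)\in\DD_r$ and $\eta\in\sh_R(\gamma)$. Then
\begin{enumerate}
\item[(a)] $\gamma^{-1}(\xi,\eta)\in\DD_{r+R}$;
\item[(b)] $\gamma^{-1}\xi\in\sh_{2r+R}(\gamma^{-1})$;
\item[(c)] $V_s(\gamma^{-1}\xi)\subset\gamma^{-1}\sh_{2r+R+2s}(\gamma)$ for all $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
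Let $\sigma$ be a line from $\xi$ to $\eta$ with $d(\sigma(0),o)\le r$. By (C2),
\begin{equation}\label{line}
 d(\sigma(|\gamma|),\gamma o)<r+R,
\end{equation}
which gives (a). Applying (C2) at the end point $\xi$, we get
$d(\sigma_{\gamma o,\xi}(|\gamma|),\sigma(0))<r+R$, which gives (b).

For (c), let $\gamma^{-1}\zeta\in V_s(\gamma^{-1}\xi)$. There is a line
$\sigma'$ from $\xi$ to $\zeta$ with $d(\sigma'(|\gamma|),\gamma o)\le s$. By
(C2) at $\xi$ we have $d(\sigma'(0),\sigma(0))<r+R+s$. By (C2) at $\zeta$,
\[ d(\zeta_{|\gamma|},\sigma'(|\gamma|))\le d(o,\sigma'(0))<2r+R+s. \]
Hence $\zeta\in\sh_{2r+R+2s}(\gamma)$.
\end{proof}

\begin{lemma}\label{two}
Let $z=(\xi,\eta)\in\bdd$ and $|\gamma_1|\le|\gamma_2|$. Suppose that
$\gamma_iz\in\DD_r$ and $\gamma_i\eta\in\sh_r(\gamma_i)$ for $i=1,2$. Then
$\gamma_2\eta\in\sh_{12r}(\gamma_2\gamma_1^{-1})$.
\end{lemma}
\begin{proof}
Put $t_i=|\gamma_i|$ and $x_i=\gamma_i^{-1}o$. By \eqref{line}, applied to
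$\gamma_iz$, there are lines $\sigma_i$ from $\xi$ to $\eta$ with
$d(\sigma_i(-t_i),x_i)\le r$ and $d(\sigma_i(0),o)<2r$. Then (C2) gives
\[ d(\sigma_1(-t_1),\sigma_2(-t_1))<4r,\qquad
 d(\sigma_{x_2,\eta}(t_2-t_1),\sigma_2(-t_1))\le r. \]
So $d(\sigma_{x_2,\eta}(t_2-t_1),x_1)<6r$. Apply $\gamma_2$ and \eqref{usual}.
\end{proof}

\section{The measure of the radial limit set}\label{radial}

In this section $\mu$ is any measure of bounded distortion.

\begin{proposition}\label{div}
If $\mu(\rad)=0$, then $\mu$ is convergent.
\end{proposition}
\begin{proof}
Fix $r$, and put $p(\gamma)=\mu(\sh_r(\gamma))$ and $K=rc_rc_{3r}$. By
\eqref{BD} and \eqref{shadow},
\begin{equation}\label{cond}
 \mu(E)\le K\,p(\gamma)\,\mu(\gamma^{-1}E)
 \qquad(\gamma\in\Gamma_r,\ E\subset\sh_{3r}(\gamma)).
\end{equation}
The sets $U_{8r}(T)$ decrease to the null set $L(8r)$. So we can fix $T$ with
$K\mu(U_{8r}(T))\le1/2$.

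Given $n$, let $S$ be the finite set $\{\gamma\in\Gamma_r:|\gamma|\le n\}$. For
$\gamma\in S$ put
\[ S(\gamma)=\{\varphi\in S:\ |\varphi|\ge|\gamma|,\
 \sh_r(\varphi)\cap\sh_r(\gamma)\ne\emptyset\}, \]
and define
\[ Q=\max_{\gamma\in S}\ \frac1{p(\gamma)}\sum_{\varphi\in S(\gamma)}p(\varphi).\]
Let $\gamma$ realize this maximum.

At most $N(T)$ elements $\varphi\in S(\gamma)$ satisfy $|\gamma^{-1}\varphi|<T$.
Each of them has $p(\varphi)\le Kp(\gamma)$, by Lemma~\ref{nest} and
\eqref{cond}.

Let $F$ be the set of the remaining elements of $S(\gamma)$. By
Lemma~\ref{nest} their $r$-shadows lie in
$\sh_{3r}(\gamma)\cap\gamma U_{8r}(T)$. By \eqref{cond} this set has measure at
most $p(\gamma)/2$. Choose $F'\subset F$ as in Lemma~\ref{vitali}. Then
$F\subset\bigcup_{\beta\in F'}S(\beta)$, and the shadows of $F'$ are disjoint.
Therefore
\[ \sum_{\varphi\in F}p(\varphi)\le Q\sum_{\beta\in F'}p(\beta)
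 \le \frac Q2\,p(\gamma). \]

Altogether $Q\le KN(T)+Q/2$, so $Q\le2KN(T)$. Since $\sh_r({\rm id})=\bd$, we
have $S({\rm id})=S$ and $p({\rm id})=1$. Thus
$\sum_{\varphi\in S}p(\varphi)\le2KN(T)$ for every $n$, and $P_r(\mu)<\infty$ by
\eqref{shadow}.
\end{proof}

\begin{lemma}\label{density}
Let $A\subset\bd$ be a Borel set, and fix $r$ and $\theta>0$. For $\mu$-almost
every $\xi\in A$ there are only finitely many $\gamma$ with
\[ \xi\in\sh_r(\gamma)\quad\text{and}\quad
 \mu\big(\gamma^{-1}(\sh_r(\gamma)\setminus A)\big)\ge\theta. \]
\end{lemma}
\begin{proof}
Let $Y$ be a compact subset of the Borel set of exceptional points of $A$, and
let $U\supset Y$ be open. By (C1), every shadow $\sh_r(\gamma)$ which meets $Y$
lies in $U$ once $|\gamma|$ is large. So $Y$ is covered by shadows contained in
$U$ which satisfy the displayed inequality.

Lemmas~\ref{vitali} and~\ref{nest} yield a disjoint subfamily
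$(\sh_r(\gamma_i))$ with $Y\subset\bigcup_i\sh_{3r}(\gamma_i)$. By \eqref{BD},
\[ \mu(Y)\le c_{3r}\sum_i\lambda(\gamma_i)
 \le\frac{c_{3r}c_r}\theta\sum_i\mu(\sh_r(\gamma_i)\setminus A)
 \le\frac{c_{3r}c_r}\theta\,\mu(U\setminus Y). \]
Shrinking $U$ gives $\mu(Y)=0$. The lemma follows by inner regularity.
\end{proof}

\section{Dynamics on the space of geodesics}\label{space}

Let $\cur$ be a current for $(\mu^-,\mu^+)$, not yet assumed irreducible. Put
\[ \Rec_r=\DD_r\cap(\bd\times L(r)),\qquad
 \Rec=\bigcup_r\Rec_r=\bdd\cap(\bd\times\rad). \]
Exchanging the two end points gives a current for $(\mu^+,\mu^-)$. So each
statement below has a symmetric counterpart.

\begin{lemma}\label{recurrence}
Let $W\subset\bdd$ be a Borel set. For almost every
$z=(\xi,\eta)\in W\cap\Rec_r$ there are infinitely many $\gamma$ with
$\eta\in\sh_{12r}(\gamma)$ and $\gamma^{-1}z\in W$.
\end{lemma}
\begin{proof}
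Let $W_T$ be the set of $z\in W\cap\Rec_r$ for which all such $\gamma$ satisfy
$|\gamma|<T$. We have to show that $\cur(W_T)=0$. Define
\[ n(z)=\#\{\gamma:\gamma z\in W_T\cap(\bd\times\sh_r(\gamma))\}. \]
By invariance of $\cur$,
\[ \int n\,d\cur=\sum_\gamma\cur\big(W_T\cap(\bd\times\sh_r(\gamma))\big). \]
The right side is infinite if $\cur(W_T)>0$, because $W_T\subset\bd\times L(r)$.

On the other hand, $n$ vanishes outside $\DD_{2r}$ by Lemma~\ref{pair}(a).
Suppose that $\gamma_1,\gamma_2$ are both counted by $n(z)$, with
$|\gamma_1|\le|\gamma_2|$, and put $\alpha=\gamma_2\gamma_1^{-1}$. The positive
end point of $\gamma_2z\in W_T$ lies in $\sh_{12r}(\alpha)$ by Lemma~\ref{two},
and $\alpha^{-1}\gamma_2z=\gamma_1z\in W$. Hence $|\alpha|=|\alpha^{-1}|<T$. It
follows that $n\le N(T)$, so $\int n\,d\cur\le N(T)\,\cur(\DD_{2r})<\infty$.
\end{proof}

\begin{lemma}\label{both}
{\rm(a)} For almost every $(\xi,\eta)\in\bdd$ we have $\xi\in\rad$ if and only
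if $\eta\in\rad$.

{\rm(b)} If $\cur(\Rec)>0$, then $\mu^+$ and $\mu^-$ are divergent.
\end{lemma}
\begin{proof}
(a) Let $W=\{(\xi,\eta)\in\bdd:\xi\notin U_{14r}(T)\}$. If
$z=(\xi,\eta)\in\DD_r$, $\eta\in\sh_{12r}(\gamma)$ and $|\gamma|\ge T$, then
$\gamma^{-1}z\notin W$ by Lemma~\ref{pair}(b). So $W\cap\Rec_r$ is null by
Lemma~\ref{recurrence}. As $T$ is arbitrary, $\xi\in L(14r)$ for almost every
$(\xi,\eta)\in\Rec_r$. The converse is symmetric.

(b) By Fubini's theorem, $\mu^+(V_r(\xi))>0$ for almost every
$(\xi,\eta)\in\DD_r$. So for some $r$ and some $R\ge16r$ the set
\[ W=\{(\xi,\eta)\in\Rec_r:\mu^+(V_r(\xi))\ge1/R\} \]
has positive measure. For almost every $(\xi,\eta)\in W$,
Lemma~\ref{recurrence} gives infinitely many $\gamma$ with
$\eta\in\sh_{12r}(\gamma)$ and $\mu^+(V_r(\gamma^{-1}\xi))\ge1/R$. By
Lemma~\ref{pair}(c) these $\gamma$ belong to the set $\Gamma_R$ of $\mu^+$.

Thus the points which lie in infinitely many $\sh_R(\gamma)$,
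$\gamma\in\Gamma_R$, have positive $\mu^+$-measure. The Borel-Cantelli lemma
and \eqref{shadow} give $P_R(\mu^+)=\infty$. The claim for $\mu^-$ follows from
(a) by symmetry.
\end{proof}

For $E\subset\bdd$ we write $E_\xi=\{\eta:(\xi,\eta)\in E\}$ and
$E^\eta=\{\xi:(\xi,\eta)\in E\}$.

\begin{proposition}\label{product}
Let $E\subset\Rec$ be a $\Gamma$-invariant Borel set. Consider the invariant
sets $A=\{\xi:\mu^+(E_\xi)>0\}$ and $B=\{\eta:\mu^-(E^\eta)>0\}$. Up to null
sets,
\[ E=\bdd\cap(A\times\bd)=\bdd\cap(\bd\times B). \]
\end{proposition}
\begin{proof}
Fix $r,s$ and $\theta>0$, and put $R=14r+2s$ and
\[ W=\{(\xi,\eta)\in E:\mu^+(V_s(\xi)\setminus E_\xi)\ge\theta\}. \]
For almost every $z=(\xi,\eta)\in W\cap\Rec_r$, Lemma~\ref{recurrence} gives
infinitely many $\gamma$ with $\eta\in\sh_{12r}(\gamma)\subset\sh_R(\gamma)$ and
$\gamma^{-1}z\in W$. Since $E_{\gamma^{-1}\xi}=\gamma^{-1}E_\xi$,
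Lemma~\ref{pair}(c) shows that each of them satisfies
\[ \mu^+\big(\gamma^{-1}(\sh_R(\gamma)\setminus E_\xi)\big)\ge
 \mu^+\big(V_s(\gamma^{-1}\xi)\setminus E_{\gamma^{-1}\xi}\big)\ge\theta. \]
For fixed $\xi$, Lemma~\ref{density} applied to the set $E_\xi$ says that this
happens infinitely often only for a null set of $\eta\in E_\xi$. By Fubini's
theorem $W\cap\Rec_r$ is null.

As $r,s,\theta$ are arbitrary, $\mu^+(V(\xi)\setminus E_\xi)=0$ for almost every
$(\xi,\eta)\in E$, that is, for $\mu^-$-almost every $\xi\in A$. This is the
first equality. By Lemma~\ref{both}(a) we may remove an invariant null set from
$E$ so that both end points are always radial. The second equality then follows
by symmetry.
\end{proof}

\begin{theorem}\label{countable}
Let $\cur$ be any current and let $m$ lie over $\cur$. Up to null sets, the
conservative part of the geodesic flow for $m_\Gamma$ is
$\Pi^{-1}(\Rec)/\Gamma$, and $\Rec$ is a countable disjoint union of invariant
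sets $\bdd\cap(A_i\times B_i)$ on each of which $\Gamma$ acts ergodically.
\end{theorem}
\begin{proof}
Choose a positive continuous $m_\Gamma$-integrable function $\rho$. By Hopf's
criterion \cite{Kr}, the conservative part is the set where
$\int_0^\infty\rho(g^tv)\,dt=\infty$. If $v^+$ is radial, the orbit of $v$
returns to a compact set at arbitrarily large times, so the integral is
infinite. Conversely, almost every point of the conservative part is recurrent,
and a recurrent $v$ has $v^+\in\rad$. This proves the first claim.

The sets $Y_k=\{(\xi,\eta)\in\Rec:\mu^+(V(\xi))\ge1/k\}$ exhaust $\Rec$ up to a
null set. Let $E_1,\dots,E_n$ be disjoint invariant subsets of $\Gamma Y_k$ of
positive measure. Let $B_1,\dots,B_n$ be the sets attached to them by
Proposition~\ref{product}.

For $i\neq j$ we have $\cur(E_i\cap(\bd\times B_j))=\cur(E_i\cap E_j)=0$, so
$\mu^+(B_i\cap B_j)=0$. Moreover $V(\xi)\subset B_j$ up to a null set for almost
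every $(\xi,\eta)\in E_j$. Since $E_j$ meets $Y_k$ in positive measure, we get
$\mu^+(B_j)\ge1/k$. Hence $n\le k$, and $\Gamma Y_k$ is a union of at most $k$
ergodic sets. They have the stated form by Proposition~\ref{product}.
\end{proof}

\begin{theorem}\label{HTS}
Let $X$ be a proper CAT$(0)$ space and $\Gamma\subset\Is(X)$ discrete. Let
$\cur$ be an irreducible current for a pair $(\mu^-,\mu^+)$ of measures of
bounded distortion. Then one of the following two cases occurs, and in that case
all the listed statements hold.

\smallskip\noindent Case 1.
\begin{enumerate}
\item[(i)] $\mu^-$ and $\mu^+$ are convergent.
\item[(ii)] $\mu^-(\rad)=\mu^+(\rad)=0$.
\item[(iii)] The geodesic flow is completely dissipative for every $m$ lying
over $\cur$.
\end{enumerate}
Case 2.
\begin{enumerate}
\item[(i)] $\mu^-$ and $\mu^+$ are divergent.
\item[(ii)] $\mu^-(\rad)=\mu^+(\rad)=1$.
\item[(iii)] The geodesic flow is completely conservative for every $m$ lying
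over $\cur$.
\item[(iv)] $\Gamma$ acts ergodically on $(\bdd,\cur)$ and on $(\bd,\mu^\pm)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that $\cur(\Rec)=0$. Irreducibility and Lemma~\ref{both}(a) give
$\mu^\pm(\rad)=0$. Proposition~\ref{div} and Theorem~\ref{countable} then show
that we are in Case 1.

Suppose that $\cur(\Rec)>0$. Then $\mu^\pm$ are divergent by
Lemma~\ref{both}(b). Let $E\subset\Rec$ be invariant and of positive measure,
and let $A,B$ be as in Proposition~\ref{product}. Then $\mu^-(A)>0$ and
$\cur(A\times(\bd\setminus B))=0$. By irreducibility $\mu^+(B)=1$, so $E$ is
conull in $\bdd$. Hence $\Rec$ is conull and $\Gamma$ is ergodic on $\bdd$.

If an invariant set $B'$ had $0<\mu^+(B')<1$, then $\bd\times B'$ and its
complement would both have positive $\cur$-measure, which is impossible. So
$\mu^+$ is ergodic, and likewise $\mu^-$. This gives (iv) and (ii), and
Theorem~\ref{countable} gives (iii).
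\end{proof}

Notice that every non-zero current satisfying (iv) is irreducible. So the
hypothesis is necessary for the conclusion of Case 2.

\section{Ergodic components for divergent densities}\label{components}

Now $X$ is a Hadamard manifold, $\mu$ is an irreducible divergent conformal
density and $m_\Gamma$ is Knieper's measure. We regard $C_z$ as the space of
unparametrized oriented lines with end points $z$. It is isometric to a closed
convex subset of $X$. Its volume is the Hausdorff measure of its own dimension,
so it is invariant under isometries and has full support.

A vector $v$, with geodesic $\sigma_v$, is \emph{recurrent} if
$\gamma_ng^{t_n}v\to v$ for some $\gamma_n\in\Gamma$ and $t_n\to+\infty$.

\begin{lemma}\label{holonomy}
Let $v$ be recurrent and $z=\Pi(v)$. Let $Y$ be the set of lines $\sigma$ with
$\sigma(+\infty)=v^+$, parametrized so that
$\bs_{v^+}(\sigma_v(0),\sigma(0))=0$. Equip $Y$ with the pseudo-metric
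$d_\infty(\sigma,\sigma')=\lim_{t\to+\infty}d(\sigma(t),\sigma'(t))$. Then
$C_z$ embeds isometrically in $Y$, and every $\sigma\in Y$ is at distance zero
from exactly one element of $C_z$.
\end{lemma}
\begin{proof}
The first claim follows from the splitting $C_z\times\RR$. For $\sigma\in Y$,
the lines $t\mapsto\gamma_n\sigma(t_n+t)$ stay in a compact subset of $SX$, by
(C2). Let $\Phi\sigma$ be their limit along a fixed non-principal ultrafilter.
Then $\Phi\sigma_v=\sigma_v$, and
\[ d(\Phi\sigma(t),\Phi\sigma'(t))=d_\infty(\sigma,\sigma')
 \qquad\text{for all }t\in\RR. \]
In particular $\Phi\sigma$ is parallel to $\sigma_v$. By continuity of the
Busemann function it satisfies the normalization defining $Y$. So
$\Phi:Y\to C_z$ preserves distances.

The restriction of $\Phi$ to the proper space $C_z$ is an isometric embedding
into itself with a fixed point. It maps each closed ball around that point
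isometrically into itself, hence onto itself by compactness. So for
$\sigma\in Y$ there is a unique $\sigma'\in C_z$ with $\Phi\sigma'=\Phi\sigma$,
that is, with $d_\infty(\sigma,\sigma')=0$.
\end{proof}

Suppose that $z,z'$ have the same positive end point and that both are end point
pairs of recurrent vectors. By the lemma there is a bijective isometry
$C_z\to C_{z'}$ which sends each line to the line at distance zero from it at
$+\infty$. The same holds for negative end points and negatively recurrent
vectors. We call these maps \emph{holonomies}. Their graphs are defined by Borel
conditions, so they depend on $(z,z')$ in a Borel way.

We use the Hopf argument in the form given by Coud\`ene \cite{Cd}. Let a
conservative flow on a metric space preserve a Borel measure, and suppose that
the space is a countable union of open sets of finite measure. Then for every
invariant Borel function $F$ there is a conull set $\Omega$ such that
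$F(v)=F(w)$ whenever $v,w\in\Omega$ and $d(g^tv,g^tw)\to0$ as $t\to+\infty$ or
as $t\to-\infty$.

\begin{theorem}\label{ergcomp}
There are a closed convex set $C\subset X$, a closed subgroup $H\subset\Is(C)$
and a Borel family of bijective isometries $\phi_z:C_z\to C$, defined for $z$ in
an invariant conull set, with the following properties.
\begin{enumerate}
\item[(a)] $\phi_{\gamma z}\circ\gamma\circ\phi_z^{-1}\in H$ for all
$\gamma\in\Gamma$. Hence $q(v)=H\phi_{\Pi(v)}(\sigma_v)$ defines a flow
invariant map $q:SM\to H\backslash C$ almost everywhere.
\item[(b)] Every flow invariant measurable function on $SM$ agrees almost
everywhere with a function of $q$.
\end{enumerate}
The flow is ergodic if and only if $H$ is transitive. If $C$ is bounded, this
happens if and only if $C$ is a point.
\end{theorem}
\begin{proof}
Modulo null sets, the $\sigma$-algebra of flow invariant sets is generated by
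one invariant Borel function $F:SM\to[0,1]$. Its lift to $SX$ induces functions
$F_z$ on the $C_z$, with $F_{\gamma z}\circ\gamma=F_z$.

The flow is conservative by Theorem~\ref{HTS}. So we can take $\Omega$ as above,
consisting of vectors which are recurrent in both directions. Let $Z$ be the
invariant conull set of those $z$ for which almost every vector of
$\Pi^{-1}(z)$ projects into $\Omega$. Holonomies preserve volume. Therefore, if
$z,z'\in Z$ have the same positive or the same negative end point, the holonomy
carries $F_z$ to $F_{z'}$ almost everywhere.

By Fubini's theorem there is $z_0=(\xi_0,\eta_0)\in Z$ such that
\[ Z_*=\{(\xi,\eta)\in Z:(\xi_0,\eta)\in Z\} \]
has positive measure. Put $C=C_{z_0}$ and $f=F_{z_0}$. For
$z=(\xi,\eta)\in Z_*$ let $\phi_z$ be the composition of holonomies
$C_{(\xi,\eta)}\to C_{(\xi_0,\eta)}\to C$.

The set $\Gamma Z_*$ is conull, by ergodicity on $\bdd$. For
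$z\in\Gamma Z_*\setminus Z_*$ put $\phi_z=\phi_{\gamma z}\circ\gamma$, where
$\gamma$ is the first element with $\gamma z\in Z_*$ in a fixed enumeration of
$\Gamma$. Then $F_z=f\circ\phi_z$ almost everywhere on $C_z$, for every
$z\in\Gamma Z_*$.

Let $H$ be the group of $h\in\Is(C)$ with $f\circ h=f$ almost everywhere. It is
closed, because $\Is(C)$ acts continuously on $L^1_{\rm loc}(C)$. Property (a)
follows from $F_{\gamma z}\circ\gamma=F_z$.

The group $H$ is locally compact and second countable, so $f$ agrees almost
everywhere with an $H$-invariant Borel function. It also acts properly, so
$H\backslash C$ is a separable metric space, and that function descends to a
Borel function $\bar f$ on $H\backslash C$. Now $F=\bar f\circ q$ almost
everywhere, which gives (b).

If $H$ is transitive, the flow is ergodic by (b). Otherwise $H\backslash C$
contains two disjoint non-empty open sets. Their preimages under $q$ are
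invariant and have positive measure, so the flow is not ergodic. Finally, if $C$
is bounded, then $H$ fixes its circumcenter.
\end{proof}

Theorems~\ref{HTS} and~\ref{ergcomp} together prove the Main Theorem.

\section{Rank one groups and Zariski dense groups}\label{appl}

\begin{corollary}\label{rankone}
Let $X$ be a Hadamard manifold and $\Gamma$ a non-elementary discrete group with
a rank one element $h$. Let $\mu$ be a conformal density of dimension $\delta>0$
supported on $L_\Gamma$. Then $\mu$ is irreducible, and $\Gamma_r=\Gamma$ for
large $r$.

If $\sum_\gamma e^{-\delta|\gamma|}<\infty$, the flow is completely dissipative
and not ergodic. Otherwise it is completely conservative and $C$ is compact. In
that case it is ergodic if and only if some pair of points of $L_\Gamma$ is
joined by exactly one geodesic.
\end{corollary}
\begin{proof}
We use three facts from \cite[\S\S2,4]{LP}.
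\begin{itemize}
\item If $\sigma$ is a line whose cross section has diameter less than $c$, then
all pairs $z$ near its end point pair lie in $\bdd$, and all lines of $C_z$ pass
within distance $c$ of $\sigma(0)$. This is Ballmann's lemma
\cite[III.3.1]{Ba}.
\item An invariant set of positive measure meets each neighborhood of each limit
point in positive measure.
\item For large $r$, the quantity $\mu(\sh_r(\gamma))e^{\delta|\gamma|}$ is
bounded away from zero.
\end{itemize}
The first two, applied to an axis of $h$, give irreducibility. The third gives
$\Gamma_r=\Gamma$ for large $r$. So the Main Theorem applies with the full
Poincar\'e series.

The first two facts also show that the support of $m$ contains a vector with end
points $h^\pm$. A flow which is dissipative and ergodic is carried by a single
divergent orbit. Such an orbit is closed and cannot contain this vector. This
settles the convergent case.

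In the divergent case, a line with end points in $L_\Gamma$ and cross section of
diameter less than $c$ yields a set of pairs $z$ of positive measure with
$\operatorname{diam}C_z\le2c$. So $C$ is compact, and it is a point if some such
line has trivial cross section. Conversely, if $C$ is a point, then almost every
pair is joined by exactly one geodesic. Now apply Theorem~\ref{ergcomp}.
\end{proof}

A strong rank one element has exactly one axis, so we recover the main theorem
of \cite{LP}. That the last condition suffices for ergodicity is
\cite[Theorem B]{Li}.

Next let $G$ be a connected semisimple real algebraic group with symmetric space
$X$, Furstenberg boundary $\mathcal F=G/P$ and Cartan projection
$\kappa:G\to\mathfrak a^+$. Let $\Gamma\subset G$ be discrete and Zariski dense.
For $\psi\in\mathfrak a^*$, a probability measure $\nu$ on $\mathcal F$ is
\emph{$(\Gamma,\psi)$-conformal} if
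$d\gamma_*\nu/d\nu(\xi)=e^{\psi(\beta_\xi(e,\gamma))}$, where $\beta$ is the
$\mathfrak a$-valued Busemann function.

For a unit vector $u$ in the interior of $\mathfrak a^+$, let $\Lambda_u$ be the
set of $gP$ such that $\Gamma g\exp(tu)$ has an accumulation point as
$t\to+\infty$. Let $\Gamma_{u,R}$ be the set of $\gamma$ with
$d(\kappa(\gamma),\RR_+u)<R$.

\begin{corollary}\label{higher}
Let $\nu$ be any $(\Gamma,\psi)$-conformal measure. If
$\sum_{\gamma\in\Gamma_{u,R}}e^{-\psi(\kappa(\gamma))}=\infty$ for some $R$,
then $\nu(\Lambda_u)=1$. Consequently conditions {\rm(1)--(7)} of
\cite[Theorem 1.4]{BLLO} are equivalent, without the assumptions that
$\psi(u)>0$ and that the measure is $u$-balanced.
\end{corollary}
\begin{proof}
Embed $\mathcal F$ equivariantly in $\bd$ by
$gP\mapsto\lim_{t\to\infty} g\exp(tu)o$. Then $\Lambda_u=\mathcal F\cap\rad$.
Let $O_s(o,\gamma o)$ be the set of $\xi\in\mathcal F$ such that the Weyl
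chamber from $o$ to $\xi$ meets the open $s$-ball around $\gamma o$. It contains
$\sh_s(\gamma)\cap\mathcal F$. We use \cite[Lemmas 3.2, 3.4, 3.5]{BLLO}, which
state the following.
\begin{itemize}
\item On $O_s(o,\gamma o)$, the norm $\|\beta_\xi(e,\gamma)-\kappa(\gamma)\|$ is
at most a constant multiple of $s$.
\item For large $s$, the quantity
$\nu(O_s(o,\gamma o))\,e^{\psi(\kappa(\gamma))}$ is bounded away from zero on
$\Gamma$.
\item If $\gamma\in\Gamma_{u,R}$, the rays from $o$ to the points of
$O_s(o,\gamma o)$ pass within a distance of $\gamma o$ which depends only on $R$
and $s$.
\end{itemize}
By the first, $\nu$ has bounded distortion with
$\lambda(\gamma)=e^{-\psi(\kappa(\gamma))}$. By the other two and
\eqref{usual}, $\Gamma_{u,R}\subset\Gamma_r$ for some $r$. So $\nu$ is
divergent, and $\nu(\Lambda_u)>0$ by Proposition~\ref{div}.

This conclusion holds for every $(\Gamma,\psi)$-conformal measure. If
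$\nu(\Lambda_u)<1$, it would hold for the normalized restriction of $\nu$ to
$\mathcal F\setminus\Lambda_u$, which is absurd.

Let $\rm i$ be the opposition involution. Since
$\kappa(\gamma^{-1})={\rm i}\,\kappa(\gamma)$, the pair
$(\psi\circ{\rm i},{\rm i}u)$ has the same series as $(\psi,u)$. So divergence,
which is condition (6), implies that both directional limit sets have full
measure, which is (7). Condition (7) trivially implies (1), and \cite{BLLO}
shows that (1)--(5) are equivalent and imply (6).
\end{proof}

\section{The limits of the dichotomy}\label{examples}

In this section every density is supported on $L_\Gamma$ and has dimension equal
to the critical exponent $\delta(\Gamma)$. We write $\Delta_\xi$ for the Dirac
mass at $\xi$.

\begin{example}[Irreducibility is needed]\label{mixed}
Let $\Gamma_0$ be a torsion-free non-uniform lattice of $\HH^2$, and let
$\Gamma=\Gamma_0\times\Gamma_0$ act on $X=\HH^2\times\HH^2$. Then
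$\delta(\Gamma)=\sqrt2$ and $L_\Gamma=\bd$.

The product of the visual measures, placed on the boundary points of slope one,
is a density $\mu'$ of dimension $\sqrt2$. Its Knieper measure is a multiple of
the product of the two Liouville measures. So it is finite, and the flow is
conservative.

Let $\zeta\in\partial\HH^2$ be a cusp point with stabilizer $P$, and put
$b=\bs_\zeta(\cdot,o)$ on $\HH^2$. The Eisenstein series converges for exponents
greater than $1$. Hence
\[ \mu''_{(x_1,x_2)}=\sum_{P\gamma\in P\backslash\Gamma_0}
 e^{-\sqrt2\,b(\gamma x_1)}\,\Delta_{\gamma^{-1}\zeta} \]
is another density of dimension $\sqrt2$ for $\Gamma$, carried by the boundary
of the first factor. Its atoms are not radial, and any two of them are joined by
a geodesic. For the normalization of $\mu'+\mu''$, the conservative and the
dissipative part both have positive measure.
\end{example}

\begin{example}[The full Poincar\'e series does not decide]\label{series}
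Let $\Gamma_1$ be the kernel of a surjection from a closed hyperbolic surface
group onto $\ZZ^3$. By Pollicott and Sharp \cite{PS},
$\#\{\gamma\in\Gamma_1:|\gamma|\le T\}\sim cT^{-3/2}e^T$ for some $c>0$. Let
$\Gamma=\Gamma_1\times\ZZ$ act on $\HH^2\times\RR$. Then $\delta(\Gamma)=1$. For
all $d\ge0$,
\[ \sum_{n\in\ZZ}e^{-\sqrt{d^2+n^2}}\ge\sqrt d\,e^{-d-1/2}. \]
So the Poincar\'e series of $\Gamma$ diverges at $1$, by comparison with
$\sum 1/T$.

The visual measure on $\partial\HH^2\subset\bd$ is a $1$-dimensional density. It
is irreducible, since almost every pair of points is joined by a geodesic. The
radial points of $\Gamma$ on this circle are those of $\Gamma_1$. They form a
null set, because $\sum_{\gamma\in\Gamma_1}e^{-|\gamma|}<\infty$. So the flow is
completely dissipative although $\Gamma$ is divergent.
\end{example}

\begin{example}[The cross section can be non-trivial in rank one]
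Let $f$ be a smooth convex function with $f=1$ on $[-1,1]$ and $f>1$ elsewhere.
The metric $dt^2+f(t)^2g_{\HH^2}$ on $\RR\times\HH^2$ has non-positive
curvature. Let a cocompact Fuchsian group $\Gamma$ act on the second factor. It
is divergent, and $L_\Gamma$ is the boundary of the totally geodesic plane
$\{t=0\}$.

Along a line parallel to a line of this plane, the convex function $|t|$ is
bounded, hence constant. The geodesic equation then forces $f'(t)=0$. So
$C_z=[-1,1]$ for all pairs $z$ of distinct limit points. Thus $\Gamma$ has rank
one elements and the flow is conservative. But $t$ is a non-constant invariant
function, so the flow is not ergodic.

This confirms an expectation stated in \cite[\S1.2]{LP}. It also shows that
Theorem C of the arXiv version of \cite{Li} needs the zero width hypothesis of
Theorem B there.
\end{example}

\begin{proposition}\label{graph}
There is a non-elementary strong rank one $3$-manifold $X/\Gamma$, with $\Gamma$
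convergent, and a $\delta(\Gamma)$-dimensional density on $L_\Gamma$ for which
the action of $\Gamma$ on $(\bdd,\cur)$ is not completely dissipative.
\end{proposition}
\begin{proof}
Take two surfaces $\Sigma_1,\Sigma_2$, each with one geodesic boundary circle of
length one. Each has a flat product collar along its boundary and negative
curvature elsewhere. Let $\Sigma_1$ have genus one and a single cusp of constant
curvature, and let $\Sigma_2$ be compact of genus two. Glue the blocks
$\Sigma_i\times\RR/\ZZ$ along their boundary tori, exchanging the two circle
factors. The result $X/\Gamma_0$ has bounded non-positive curvature.

Collapse the first block to a point and project the second to
$\Sigma_2/\partial\Sigma_2$. The fundamental group of this closed surface maps
onto the free group $F_2$, so we get a surjection $\Gamma_0\to F_2$. Let
$\Gamma$ be its kernel. It contains the fundamental group of the first block and
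a non-peripheral element $a_2\in\pi_1\Sigma_2$. In particular it is
non-elementary, and $0<\delta(\Gamma)<\infty$.

\emph{A strong rank one element.} Let $a_1\in\pi_1\Sigma_1$ be non-peripheral.
The element $a_1a_2\in\Gamma$ is not conjugate into a block. So it has an axis
$\sigma$ which crosses blocks of both kinds, and which meets the negatively
curved part of each block that it crosses. In such a block a parallel Jacobi
field lies in the span of $\dot\sigma$ and the fibre direction $e_i$. At a
gluing plane the vectors $\dot\sigma,e_1,e_2$ are linearly independent. So every
parallel Jacobi field is tangent to $\sigma$.

\emph{Convergence.} We use an averaging argument in the spirit of Zimmer
\cite{Zi}. Suppose that $\Gamma$ is divergent. If $\mu,\nu$ are
$\delta(\Gamma)$-dimensional densities on $L_\Gamma$, then $\mu+\nu$ is ergodic
by Corollary~\ref{rankone} and Theorem~\ref{HTS}. The function
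$d\mu/d(\mu+\nu)$ is invariant, so $\mu$ and $\nu$ are proportional. Since
$\Gamma$ is normal, $\Gamma_0$ therefore preserves the class of Patterson's
density. Hence the deck group $F_2$ preserves the class of $m_\Gamma$, and it
commutes with the flow, which is ergodic by Corollary~\ref{rankone}.

Choose an equivariant Borel map $\pi:SM\to F_2$ and a non-principal ultrafilter.
For $\chi\in\ell^\infty(F_2)$, take the weak-$*$ limit in $L^\infty(m_\Gamma)$
of $\frac1n\int_0^n\chi\circ\pi\circ g^t\,dt$ along the ultrafilter. This limit
is flow invariant, hence constant. As $F_2$ acts on $L^\infty(m_\Gamma)$ by
weak-$*$ continuous maps, we obtain an invariant mean on $F_2$, a contradiction.

\emph{The density.} The cusp of $\Sigma_1$ times $\RR/\ZZ$ lifts to a horoball
$\mathcal H\subset X$ centered at a point $\zeta\in L_\Gamma$. Its fundamental
group $P\cong\ZZ^2$ lies in $\Gamma$ and acts cocompactly on
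$\partial\mathcal H$. Let $b$ be the Busemann function of $\zeta$ which vanishes
on $\partial\mathcal H$, and choose $o$ outside all lifts of the cusp. Then
$b(\gamma o)=d(\gamma o,\mathcal H)$. By cocompactness each coset $P\gamma$ has
a representative with $|\gamma|\le b(\gamma o)+{\rm const}$. Since $\Gamma$ is
convergent,
\[ \mu_x=\sum_{P\gamma\in P\backslash\Gamma}
 e^{-\delta(\Gamma)\,b(\gamma x)}\,\Delta_{\gamma^{-1}\zeta} \]
is finite. After normalization it is a $\delta(\Gamma)$-dimensional density on
$L_\Gamma$.

The common perpendicular of $\mathcal H$ and $a_1\mathcal H$ extends to a line
from $\zeta$ to $a_1\zeta$. So $(\zeta,a_1\zeta)$ is an atom of $\cur$. It is
fixed by the infinite cyclic fibre group of the first block, and therefore lies
in no wandering set.
\end{proof}

\end{document}
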